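\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\sd}{\mathsf d}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Global existence and breakdown for Stefan problems]
{Global existence and breakdown of solutions\\ for thermodynamically consistent Stefan problems with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Simonett and Zacher conjectured that a solution of the thermodynamically consistent Stefan problem with surface tension can only break down through the geometry of the interface. In the presence of kinetic undercooling this is proved for a class of material laws that contains all those with constant coefficients. For general laws it is shown to be false. Without kinetic undercooling it fails even for constant coefficients, and the missing obstruction is identified. As long as the interface stays in a compact set of $C^2$-hypersurfaces and the temperature on it does not degenerate, a solution is global and convergent if and only if a local Stefan number stays below one. This threshold is sharp. Convergence to a single equilibrium is obtained without any stability, non-degeneracy or analyticity assumption.
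\end{abstract}
\maketitle

\section{Introduction}
A classical solution of a Stefan problem may cease to exist for a visible reason: two parts of the interface collide, or one of them shrinks to a point. This paper asks whether it can also cease to exist while the interface keeps a regular shape.
\smallskip

a) For Stefan problems with surface tension, global weak solutions go back to Luckhaus \cite{Luc90}. Local classical solutions are constructed in \cite{CR92,EPS03}, and the stability of spheres is proved in \cite{Ha12,PSZ13}. The thermodynamically consistent model was analyzed by Pr\"uss, Simonett and Zacher \cite{PSZ13}, whose setting we adopt. Higher regularity of the interface on the interval of existence is shown in \cite{PSS15}, and \cite{PS16} gives a systematic account of the theory.
\smallskip

b) Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^2$-domain. At time $t$ it is divided into two phases $\Omega_1(t)$, $\Omega_2(t)$ by a closed hypersurface $\Gamma(t)=\partial\Omega_1(t)\subset\Omega$. We write $\nu$ for the unit normal pointing into $\Omega_2(t)$, $V$ for the normal velocity, $\cH=-{\rm div}_\Gamma\nu/(n-1)$ for the mean curvature, and $\jump{v}=v_2-v_1$ for a jump across $\Gamma(t)$. The absolute temperature $u>0$ and the interface are governed by
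\begin{equation}\label{stefan}
\left\{\begin{aligned}
\kappa(u)\partial_tu-{\rm div}(d(u)\nabla u)&=0&&\text{in }\Omega\setminus\Gamma(t)\\
\partial_{\nu_\Omega}u&=0&&\text{on }\partial\Omega\\
\jump{u}&=0&&\text{on }\Gamma(t)\\
h(u)+\sigma\cH&=\gamma(u)V&&\text{on }\Gamma(t)\\
\jump{d(u)\partial_\nu u}&=(l(u)-\gamma(u)V)V&&\text{on }\Gamma(t),
\end{aligned}\right.
\end{equation}
with initial state $(u_0,\Gamma_0)$. The free energies $\psi_i$ of the phases determine the entropies, the internal energies, the heat capacities and the latent heat through
\[
\eta_i=-\psi_i',\quad \epsilon_i=\psi_i+u\eta_i,\quad \kappa_i=\epsilon_i',\quad h=\jump{\psi},\quad l=uh'=h-\jump{\epsilon}.
\]
The index $i$ is omitted when the phase is clear. Our standing assumptions are those of \cite{PSZ13}: $\sigma>0$ is constant, $p>n+2$, and
\[
\psi_i,\gamma\in C^3(0,\infty),\quad d_i\in C^2(0,\infty),\quad \kappa_i,d_i>0,\quad\text{either $\gamma\equiv0$ or $\gamma>0$}.
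\]
The case $\gamma>0$ is that of kinetic undercooling. With $\sigma_0=\sigma/(n-1)$, the energy ${\sf E}=\int_\Omega\epsilon(u)\,dx+\sigma_0|\Gamma|$ is conserved, and the entropy $\Phi=\int_\Omega\eta(u)\,dx$ grows at the rate
\begin{equation}\label{D}
D:=\frac{d\Phi}{dt}=\int_\Omega\frac{d(u)}{u^2}|\nabla u|^2\,dx+\int_\Gamma\frac{\gamma(u)}{u}V^2\,ds.
\end{equation}
An equilibrium has a constant temperature $u_*$, and its phase $\Omega_1$ is a finite union of disjoint balls of radius $\sigma/h(u_*)$.

The state manifold $\cSM_\gamma$ consists of the pairs $(u,\Gamma)$ with $\Gamma\in W_p^{4-3/p}$, $0<u\in W_p^{2-2/p}(\Omega\setminus\Gamma)\cap C(\bar\Omega)$ and $\partial_{\nu_\Omega}u=0$ which satisfy on $\Gamma$
\begin{align}
&h(u)+\sigma\cH=0,\quad l(u)\ne0,\quad \jump{d\partial_\nu u}\in W_p^{2-6/p}(\Gamma)&&\text{if }\gamma\equiv0,\nonumber\\
&\gamma(u)\jump{d\partial_\nu u}=-(h(u)+\sigma\cH)(\jump{\epsilon(u)}+\sigma\cH)&&\text{if }\gamma>0.\label{comp}
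\end{align}
By \cite[Theorem 3.9]{PSZ13}, each initial state in $\cSM_\gamma$ gives rise to a unique $L_p$-solution in $\cSM_\gamma$ on a maximal interval $[0,t_*)$. The word \emph{solution} always refers to such a maximal solution.
\smallskip

c) Consider the following conditions, each required uniformly for $t\in[0,t_*)$.
\begin{itemize}
\item[(B)] \emph{Ball condition}: at each of its points, $\Gamma(t)$ is touched by a ball of radius $r_0$ contained in $\Omega_1(t)$ and by one contained in $\Omega_2(t)$.
\item[(T)] \emph{Temperature range}: $1/M\le u\le M$ on $\Gamma(t)$. If $\gamma\equiv0$, also $|l(u)|\ge1/M$ on $\Gamma(t)$.
\item[(R)] \emph{Regularity}: $u(t)$ is bounded in $W_p^{2-2/p}$ and $\Gamma(t)$ in $W_p^{4-3/p}$. If $\gamma\equiv0$, also $\jump{d\partial_\nu u(t)}$ is bounded in $W_p^{2-6/p}$.
\end{itemize}
Theorem 5.3 of \cite{PSZ13} states that (B), (T) and (R) together imply $t_*=\infty$, and that the solution converges if its limit set contains a linearly stable equilibrium. In Section 1f) of that paper it is conjectured that the geometric condition alone yields global existence, provided $l(u_0)\neq0$ in $\bar\Omega$ when $\gamma\equiv0$.

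We settle this conjecture. To describe the answer for $\gamma\equiv0$, let $\Pi x$ denote the point of $\Gamma(t)$ nearest to $x$, and define the \emph{local Stefan number}
\begin{equation}\label{S}
\begin{split}
S(t,x)&=(-1)^i\,\frac{\epsilon_i(u(t,x))-\epsilon_i(u(t,\Pi x))}{l(u(t,\Pi x))},\qquad x\in\Omega_i(t),\\
S_*&=\lim_{\delta\to0}\ \sup\{S(t,x):\ 0\le t<t_*,\ 0<{\rm dist}(x,\Gamma(t))<\delta\}.
\end{split}
\end{equation}
Thus $S$ measures the supercooling of the liquid, or the superheating of the solid, in units of the latent heat. The range $S\ge1$ is known as \emph{hypercooling}. Call a solution \emph{convergent} if $t_*=\infty$ and it converges in $\cSM_\gamma$ to an equilibrium. Our results are as follows.
\begin{itemize}
\item If $\gamma>0$, a solution is convergent if and only if it satisfies (B) and (T). Under a growth condition (G) on the material, which holds whenever $\kappa_i,d_i,\gamma$ are constant, it is convergent if and only if it satisfies (B). See Theorem \ref{main1}.
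\item If $\gamma\equiv0$, a solution satisfying (B) and (T) is convergent if and only if $V$ is bounded. This in turn holds if and only if the functions $\cH(t)$ are equicontinuous and $S_*<1$. See Theorem \ref{main0}.
\item If $\gamma\equiv0$, the conjecture fails. There are solutions with spherical interfaces that satisfy (B) and (T) and have $t_*<\infty$, with $S_*$ as close to $1$ as we please. See Theorem \ref{blowup} and Example \ref{ex0}.
\item If $\gamma>0$, the conjecture fails when no condition is placed on the material. See Example \ref{ex1}.
\end{itemize}
No assumption on the limiting equilibrium is made in any of these statements.
\smallskip

d) Blow-up of the velocity is classical for the one-dimensional supercooled problem without surface tension, see Sherman \cite{Sh70} and, for the role of the threshold, \cite{DNS22}. For radial solutions of the problem with surface tension and linearized interface conditions, Meirmanov \cite{Me94} proved that classical solutions need not be global. Nadtochiy and Shkolnikov \cite{NS23}, see also \cite{GNS23}, construct radial solutions with jumps whose size is determined by a hypercooling condition. The mechanism behind Theorem \ref{blowup} is therefore known, and our proof adapts Sherman's energy argument to \eqref{stefan}. We are not aware of earlier results in the converse direction that hold without symmetry.

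In the later treatments \cite{PSW16} and \cite[Chapter 11]{PS16}, bounds such as (R) remain hypotheses, and convergence rests on normal hyperbolicity. This excludes the equilibria at which the stability number $\zeta_*$ of \cite{PSZ13} equals $1$. Our convergence proof covers them as well. It follows the finite length approach of \L ojasiewicz, Simon \cite{Si83} and Kurdyka \cite{Ku98}. That a single degenerate direction should not require analyticity is suggested by the work of Hale and Raugel \cite{HR92}.
\smallskip

e) The main difficulty arises for $\gamma\equiv0$, where a curvature bound is a critical piece of information. On the time scale $r^2$, heat spreads over the distance $r$. A displacement of the interface by $r$ which changes the curvature by an amount of order one, however, has width $r^{1/2}$. We therefore work in cylinders of duration $r^2$, height $r$ and width $r^{1/2}$.

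Section 2 introduces the coordinates. In Section 3 we prove a scale invariant estimate on these cylinders, assuming that the interface moves with H\"older exponent $1/2$ in time. We then use this estimate and the energy balance to show that the H\"older bound cannot be lost if $S_*<1$. Section 4 deals with convergence, and Section 5 contains the main theorems and the counterexamples.
\smallskip

f) Two questions are left open. We do not know whether, for $\gamma\equiv0$, the equicontinuity of $\cH$ already follows from (B), (T) and $S_*<1$. For $\gamma>0$, condition (G) is sufficient for (B) to imply (T), but we do not characterize all material laws with this property.

\section{Transformation to a Flat Interface}
In Sections 2 and 3, $(u,\Gamma)$ is a solution satisfying (B) and, except in Section 3.4, also (T). By the maximum principle in each phase we may enlarge $M$ so that $1/M\le u\le M$ in all of $\bar\Omega$. We fix a time $t_1\in(0,t_*)$. On $[0,t_1]$ the bounds in (R) hold by continuity. The letters $c,C$ denote positive constants that do not depend on time.

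\subsection{Geometry}
By (B) we have ${\rm dist}(\Gamma(t),\partial\Omega)\ge r_0$. Let $\sd(t,x)$ be the signed distance to $\Gamma(t)$, positive in $\Omega_2(t)$. For $|\sd|\le r_0/2$ it satisfies
\[
|\nabla\sd|=1,\qquad|\nabla^2\sd|\le2/r_0,\qquad\partial_t\sd=-V\circ\Pi.
\]
The Hausdorff distance obeys $d_H(\Gamma(t),\Gamma(t'))\le|t-t'|\sup|V|$. The divergence theorem, applied with a truncation of $\nabla\sd$, gives the uniform trace inequality
\begin{equation}\label{trace}
\int_{\Gamma(t)}|f|\,ds\le C\int_\Omega(|f|+|\nabla f|)\,dx.
\end{equation}

Given $x_0\in\Gamma(t_0)$, we use Cartesian coordinates $(x',x_n)$ centered at $x_0$, with $\nu(t_0,x_0)$ as the last axis. Suppose that $d_H(\Gamma(t),\Gamma(t_0))\le\lambda$ for $t$ in an interval containing $t_0$, where $\lambda$ is small compared with $r_0$. By (B), in a cylinder about $x_0$ whose size depends only on $r_0$ we then have $\Omega_1(t)=\{x_n<\rho(t,x')\}$. Here $\rho$ and $\nabla\rho$ vanish at $(t_0,0)$, $|\nabla\rho|\le1$, and
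\begin{equation}\label{graph}
|\nabla^2\rho|\le C,\qquad|\rho(t)-\rho(t_0)|\le2\lambda,\qquad|\nabla\rho(t)-\nabla\rho(t_0)|\le C\lambda^{1/2},
\end{equation}
with $C=C(n,r_0)$. The last bound follows from the first two by interpolation. With $W=(1+|\nabla\rho|^2)^{1/2}$ we have $V=\partial_t\rho/W$ and $(n-1)\cH={\rm div}(\nabla\rho/W)$.

\subsection{The equation in the bulk}
Put $a=d(u)/\kappa(u)$. In each phase, $w=\epsilon_i(u)$ and $z=\int^ud_i$ solve
\[
\partial_tw={\rm div}(a\nabla w),\qquad\partial_tz=a\Delta z.
\]
So the Harnack inequality and the De Giorgi--Nash estimate apply to $w$. Hence $a$ is locally H\"older continuous, and the local $L_p$ and Schauder estimates apply to $z$. We refer to \cite{LSU68,Li96} for these results. In particular, suppose that the cylinder
\[
P_r(t,x):=(t-r^2,t]\times B_r(x),\qquad r^2\le t,
\]
does not meet the interface. Then
\begin{equation}\label{interior}
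|u(t)|_{W_p^{2-2/p}(\Omega\cap B_{r/2}(x))}\le C(r),\qquad\text{and}\quad|\nabla u(t,x)|\le C/r\ \text{ if }B_r(x)\subset\Omega.
\end{equation}

Let $f$ be locally Lipschitz, $G_i'=\kappa_if$, and $\phi\in C^1(\bar\Omega)$. For any solution, the transport theorem yields
\begin{equation}\label{balance}
\begin{split}
\frac{d}{dt}\int_\Omega G(u)\phi\,dx={}&-\int_\Omega d(u)\nabla u\cdot\nabla(f(u)\phi)\,dx\\
&-\int_\Gamma\big(f(u)\jump{d\partial_\nu u}+\jump{G(u)}V\big)\phi\,ds.
\end{split}
\end{equation}
If $\gamma\equiv0$ and $\theta>0$ is a constant with $l(\theta)\ne0$, we set in $\Omega_i(t)$
\begin{equation}\label{ez}
e=\frac{\epsilon_i(u)-\epsilon_i(\theta)}{l(\theta)}-(i-1),\qquad z=\frac1{l(\theta)}\int_\theta^ud_i(\xi)\,d\xi.
\end{equation}
Take $f=1/l(\theta)$ in \eqref{balance} and integrate by parts. Since $l+\jump{\epsilon}=h$, we find for $\phi\in C_c^2(\Omega)$, and also for $\phi\equiv1$,
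\begin{equation}\label{enthalpy}
\frac{d}{dt}\int_\Omega e\phi\,dx=\int_\Omega z\Delta\phi\,dx+\int_\Gamma\jump{z}\partial_\nu\phi\,ds-\int_\Gamma\frac{h(u)-h(\theta)}{l(\theta)}V\phi\,ds.
\end{equation}

\subsection{The transformed problem}
In the coordinates of Section 2.1, shift $t_0$ to $0$, let $\theta=u(t_0,x_0)$, and put
\[
v(t,x',y)=u(t,x',y+\rho(t,x'))-\theta.
\]
Let $\nabla'$ be the gradient in $x'$. Then $\partial_tu=\partial_tv-\partial_t\rho\,\partial_yv$ and
\begin{align*}
\Delta u&=\Delta v-2\nabla\rho\cdot\nabla'\partial_yv+|\nabla\rho|^2\partial_y^2v-\Delta\rho\,\partial_yv,\\
W\partial_\nu u&=W^2\partial_yv-\nabla\rho\cdot\nabla'v.
\end{align*}
With $\kappa_0=\kappa(\theta)$ and $d_0=d(\theta)$ we obtain $\kappa_0\partial_tv-d_0\Delta v=F$ for $y\neq0$, where
\begin{equation}\label{F}
|F|\le C\big((|v|+|\nabla\rho|)|\nabla^2v|+|\nabla v|^2+|\nabla v|+|\partial_t\rho||\nabla v|\big).
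\end{equation}
On $y=0$ we have $\jump{v}=0$. If $\gamma\equiv0$, we multiply the Stefan law by $Wl(\theta)/l(u)$, and the other two interface conditions become
\begin{equation}\label{bc0}
\left\{\begin{aligned}
h'(\theta)v+\sigma_0\Delta\rho&=-h(\theta)+\beta_1(v)v+\beta_2(\nabla\rho):\nabla^2\rho\\
l(\theta)\partial_t\rho-\jump{d_0\partial_yv}&=\jump{\beta_3(v,\nabla\rho)\cdot\nabla v}.
\end{aligned}\right.
\end{equation}
If $\gamma>0$, we insert $V=(h(u)+\sigma\cH)/\gamma(u)$ into the Stefan law and get
\begin{equation}\label{bc1}
\left\{\begin{aligned}
\partial_t\rho-(\sigma_0/\gamma(\theta))\Delta\rho&=\beta_4(v,\nabla\rho):\nabla^2\rho+g_1(v,\nabla\rho)\\
-\jump{d_0\partial_yv}&=\jump{\beta_5(v,\nabla\rho)\cdot\nabla v}+g_2(v,\nabla\rho,\nabla^2\rho).
\end{aligned}\right.
\end{equation}
For small $v$ and bounded $\nabla\rho,\nabla^2\rho$, the functions $\beta_k,g_k$ are bounded in $C^2$ uniformly in $\theta$. All $\beta_k$ vanish at the origin.

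\subsection{Function spaces}
Let $J=(-1,0)$ and $\dot\R^n=\R^n\setminus\{y=0\}$. We write $\|\cdot\|_q$ for $L_q$-norms in space and time, and set $\EE_1=H^1_p(J;L_p(\R^n))\cap L_p(J;H^2_p(\dot\R^n))$. Over $\R^{n-1}$ we use the spaces
\begin{align*}
\FF_2&=W_p^{1-1/2p}(J;L_p)\cap L_p(J;W_p^{2-1/p}),\\
\FF_3&=W_p^{1/2-1/2p}(J;L_p)\cap L_p(J;W_p^{1-1/p}),
\end{align*}
which contain the one-sided traces of $v$ and of $\nabla v$, respectively, for $v\in\EE_1$. The space $\EE_2$ is defined by $\rho,\nabla\rho,\nabla^2\rho\in\FF_2$, together with $\partial_t\rho\in\FF_3$ if $\gamma\equiv0$ and $\partial_t\rho\in\FF_2$ if $\gamma>0$. These are the spaces of \cite[Section 3]{PSZ13}, and as recorded there,
\begin{equation}\label{emb}
\EE_1\hookrightarrow C(\bar J;W_p^{2-2/p}(\dot\R^n)),\qquad\EE_2\hookrightarrow C(\bar J;W_p^{4-3/p})\cap C^1(\bar J;W_p^{2-6/p}).
\end{equation}
An $L_p$-solution has this regularity on compact time intervals in Hanzawa coordinates. The passage to our coordinates is $C^1$ in time and $C^2$ in space, and $\FF_2$ is an algebra of multipliers for $\FF_3$. Hence $(v,\rho)$ belongs locally to $\EE_1\times\EE_2$.

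We shall use the following known maximal regularity estimates. Let $(v,\rho)\in\EE_1\times\EE_2$ vanish near $t=-1$, with $\jump{v}=0$, and put $f=\kappa_0\partial_tv-d_0\Delta v$. If $\gamma\equiv0$, then $l(\theta)h'(\theta)>0$ and
\begin{equation}\label{MR0}
\begin{split}
\|v\|_{\EE_1}+\|\rho\|_{\EE_2}\le C\big(&\|f\|_p+\|h'(\theta)v+\sigma_0\Delta\rho\|_{\FF_2}\\
&+\|l(\theta)\partial_t\rho-\jump{d_0\partial_yv}\|_{\FF_3}\big).
\end{split}
\end{equation}
This is the model problem in the proof of \cite[Theorem 3.3]{PSZ13}, see also \cite{DPZ08,EPS03}. If $\gamma>0$, the estimates for the transmission problem and for the heat equation \cite[Chapter 6]{PS16} read
\begin{equation}\label{MR1}
\|v\|_{\EE_1}\le C\big(\|f\|_p+\|\jump{d_0\partial_yv}\|_{\FF_3}\big),\quad
\|\rho\|_{\EE_2}\le C\|\partial_t\rho-(\sigma_0/\gamma(\theta))\Delta\rho\|_{\FF_2}.
\end{equation}
The constants are uniform in $\theta$, because by (T) the coefficients range over a compact set of admissible values.

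\begin{lemma}\label{tame}
Let $0<r\le1/2$ and $X\in\{\EE_1,\FF_2\}$. For bounded functions vanishing for $t\le-r^2$ the following holds, with constants independent of $r$.
\begin{itemize}
\item[(i)] $\|\nabla f\|_{2p}^2\le C\|f\|_\infty\|f\|_{\EE_1}$ and $\|\nabla g\|^2_{\FF_2}\le C\|g\|_{\FF_2}\|\nabla^2g\|_{\FF_2}$.
\item[(ii)] $\|fg\|_X\le C(\|f\|_\infty\|g\|_X+\|f\|_X\|g\|_\infty)$. If $\beta\in C^2$ and $\beta(0)=0$, then $\|\beta(f)\|_X\le C\|f\|_X$, where $C$ depends on $\beta$ and on a bound for $\|f\|_\infty$.
\item[(iii)] $\|g\,\nabla f|_{y=\pm0}\|_{\FF_3}\le C(\|g\|_\infty\|f\|_{\EE_1}+\|g\|_{\FF_2}\|f\|_\infty)$.
\item[(iv)] $\|g\|_{\FF_2}\le Cr^{1/p}(\|\partial_tg\|_p+\|\nabla^2g\|_p)$ and $\|g\|_{\FF_3}\le Cr\|g\|_{\FF_2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) consists of the Gagliardo--Nirenberg inequality on a half-space and Landau's inequality for the translation groups on $\FF_2$. The former gives (ii) for $X=\EE_1$. For $g\in\FF_2$, let $\tilde g$ solve the heat equation in $\dot\R^n$ with Dirichlet data $g$ and zero initial value. Then $\|\tilde g\|_{\EE_1}\le C\|g\|_{\FF_2}$, $\|\tilde g\|_\infty\le\|g\|_\infty$, and $\tilde g=0$ for $t\le-r^2$. Taking traces yields (ii) for $X=\FF_2$.

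For (iii), let ${\sf e}_k$ be a coordinate vector, $x=(x',y)$, and $f_k(t,x)=f(t,x+y{\sf e}_k)-f(t,x)$. On $y=\pm0$ we have $f_k=0$ and $\partial_yf_k=\partial_kf$. Thus $g\,\partial_kf=\partial_y(\tilde gf_k)$ there, and (ii) applies.

Finally, $\|f\|_p\le r^2\|\partial_tf\|_p$ by the support condition, and so $\|\nabla f\|_p\le Cr(\|\partial_tf\|_p+\|\nabla^2f\|_p)$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Then $g$ is the trace of $\chi(y/r)g$ and the normal derivative of $y\chi(y/r)\tilde g$. Estimating these two functions in $\EE_1$ gives (iv).
\end{proof}

\section{A Priori Estimates}
\subsection{The local estimate}
For $r>0$ let
\[
\ell=r^{1/2}\ \text{ if }\gamma\equiv0,\qquad\ell=r\ \text{ if }\gamma>0.
\]
Set $Q_s=\{-sr^2<t\le0,\ |x'|<s\ell,\ |y|<sr\}$ and $Q=Q_1$. We say that ${\sf H}(K,r,T)$ holds if
\[
d_H(\Gamma(t),\Gamma(t'))\le K|t-t'|^{1/2}\quad\text{for all }t,t'\in[0,T]\text{ with }|t-t'|\le r^2.
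\]

\begin{proposition}\label{local}
For each $K\ge1$ there are $\omega,\bar r,C>0$ with the following property. Let $r\le\bar r$, $2r^2\le t_0<t_*$ and $x_0\in\Gamma(t_0)$. Suppose that ${\sf H}(K,r,t_0)$ holds and that $|v|\le\omega$ in $Q$. Then for a cut-off function $\chi$ equal to $1$ on $Q_{1/2}$,
\begin{equation}\label{locest}
\|\chi v\|_{\EE_1}+\|\chi\rho\|_{\EE_2}\le Cr^{-2}|Q|^{1/p}.
\end{equation}
If $\gamma\equiv0$, then moreover
\begin{equation}\label{Vest}
\int_{t_0-r^2/2}^{t_0}\int_{\Gamma(t)\cap B_{\ell/2}(x_0)}|V|\,ds\,dt\le Cr\ell^{n-1}.
\end{equation}
\end{proposition}
\begin{proof}
Until the last step, constants may depend on $K$ but not on $\omega$ or $r$. If $\gamma>0$, then $V$ is bounded by the Gibbs--Thomson law. So in both cases \eqref{graph} applies with $\lambda\le C\ell^2$, and in $Q$ we have
\[
|\rho|\le C\ell^2,\qquad|\nabla\rho|\le C\ell,\qquad|\nabla^2\rho|\le C.
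\]
Given $\omega$, we take $\bar r$ so small that $r\le\omega$ and $|\nabla\rho|\le\omega$ in $Q$.

Let $s_j=1-2^{-j}$, $j\ge1$. Choose cut-off functions $0\le\chi_j\le1$ of product form in $t,x',y$, equal to $1$ on $Q_{s_j}$ and supported in $Q_{s_{j+1}}$. We arrange that each application of $r^2\partial_t$, $\ell\nabla'$ or $r\partial_y$ to $\chi_j$ costs a factor $C2^j$. Set $v_j=\chi_jv$, $\rho_j=\chi_j|_{y=0}\,\rho$, and
\begin{gather*}
A=r^{-2}|Q|^{1/p},\qquad N_j=A+\max_{i\le j}\big(\|v_i\|_{\EE_1}+\|\rho_i\|_{\EE_2}\big),\\
L_j=b^jA^{1/8}N_{j+2}^{7/8},
\end{gather*}
where $b$ is a sufficiently large absolute constant. Both sequences are nondecreasing.
\medskip

\noindent(i) \emph{Terms of lower order.}
Lemma \ref{tame}(i) and H\"older's inequality give
\begin{equation}\label{grad}
\|\nabla v_j\|_{2p}^2\le C\omega N_j,\qquad r^{-1}\|\nabla v_j\|_p\le C(AN_j)^{1/2}.
\end{equation}
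Let $m_j(t,x')=\sup_y|\nabla v_j|$. For $q\ge1$ we have $m_j^q\le q\int|\nabla v_j|^{q-1}|\nabla^2v_j|\,dy$. Taking $q=p$ and $q=2p-1$ and using \eqref{grad}, we obtain
\begin{equation}\label{m}
r^{-1+1/p}\|m_j\|_p\le CA^{1/4}N_j^{3/4},\qquad\|m_j\|_{2p-1}^{2p-1}\le C\omega^{p-1}N_j^p.
\end{equation}
If $\gamma\equiv0$, the Stefan law gives $|\partial_t\rho|\le Cm_{j+1}$ on the support of $\chi_j$. If $\gamma>0$, then $|\partial_t\rho|\le C$. In both cases Lemma \ref{tame}(iv) yields
\[
\ell^{-2}\|\rho_j\|_{\FF_2}\le C4^jA+C\ell^{-2}r^{1/p}\|\chi_j|_{y=0}\,\partial_t\rho\|_p\le C4^jA^{1/4}N_{j+1}^{3/4},
\]
and then $\ell^{-1}\|\nabla\rho_j\|_{\FF_2}\le C2^jA^{1/8}N_{j+1}^{7/8}$ by Lemma \ref{tame}(i). By Lemma \ref{tame}(iv), the functions $\chi_j$, $r^2\partial_t\chi_j$, $\ell\nabla'\chi_j$ and $\ell^2(\nabla')^2\chi_j$ have $\FF_2$-norm at most $C16^jA$. We multiply them by $\ell^{-2}\rho_{j+1}$ or $\ell^{-1}\nabla\rho_{j+1}$ and use Lemma \ref{tame}(ii). Since $\rho=\rho_{j+1}$ on the support of $\chi_j$, this gives
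\begin{equation}\label{lot}
\|\chi_j\|_{\FF_2}+\|\chi_j\nabla\rho\|_{\FF_2}+\|\nabla^2\rho_j-\chi_j\nabla^2\rho\|_{\FF_2}+\frac{r^2}{\ell^2}\|\rho\,\partial_t\chi_j\|_{\FF_2}\le CL_j.
\end{equation}
In particular, $\|\chi_j\nabla^2\rho\|_{\FF_2}\le C(N_j+L_j)$.
\medskip

\noindent(ii) \emph{The bulk equation.}
We claim that
\begin{equation}\label{bulk}
\|\kappa_0\partial_tv_j-d_0\Delta v_j\|_p\le C\omega^{1/2}N_{j+1}+CL_j.
\end{equation}
The commutator with $\chi_j$ and the first three terms in \eqref{F} are covered by \eqref{grad}. So is the fourth term if $\gamma>0$.

Let $\gamma\equiv0$. The point corresponding to $(t,x',y)\in Q$ has distance at least $|y|/2$ from $\Gamma(t)$. By ${\sf H}(K,r,t_0)$, the cylinder $P_{|y|/4K}$ at this point does not meet the interface. Thus $|\nabla v|\le C/|y|$ by \eqref{interior}, and
\[
\int|\chi_j\partial_t\rho\,\nabla v|^p\,dy\le Cm_{j+1}^p\int\min\{m_{j+1},C/|y|\}^p\,dy\le Cm_{j+1}^{2p-1}.
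\]
Now \eqref{m} gives $\|\chi_j\partial_t\rho\,\nabla v\|_p\le C\omega^{1-1/p}N_{j+1}$, which proves \eqref{bulk}.
\medskip

\noindent(iii) \emph{The interface conditions.}
After multiplying \eqref{bc0} or \eqref{bc1} by $\chi_j$, we may replace the arguments $v,\nabla\rho,\nabla^2\rho$ of $\beta_k$ and $g_k$ by their products with $\chi_{j+1}$. With this convention, Lemma \ref{tame}(ii) and \eqref{lot} give $\|\beta_k\|_\infty\le C\omega$ and
\[
\|\beta_2\|_{\FF_2}\le CL_{j+1},\qquad\|\beta_k\|_{\FF_2}+\|\chi_j\beta_k\|_{\FF_2}\le C\|v_{j+1}\|_{\EE_1}+CL_{j+1}.
\]

Let $\gamma\equiv0$. By Lemma \ref{tame}(ii) and (iii), each of the quantities
\[
\|\beta_1v_j\|_{\FF_2},\qquad\|\beta_2:\chi_j\nabla^2\rho\|_{\FF_2},\qquad\|\jump{\chi_j\beta_3\cdot\nabla v_{j+1}}\|_{\FF_3}
\]
is at most $C\omega N_{j+1}+CL_{j+1}$. The terms $h(\theta)\chi_j$ and $\Delta\rho_j-\chi_j\Delta\rho$ are estimated in \eqref{lot}. Since $\partial_y\chi_j=0$ on $y=0$, the only other commutator is $\rho\,\partial_t\chi_j$. Its $\FF_3$-norm is at most $CL_j$, by Lemma \ref{tame}(iv), \eqref{lot} and $r=r^2/\ell^2$. Hence \eqref{MR0} and \eqref{bulk} imply
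\[
\|v_j\|_{\EE_1}+\|\rho_j\|_{\EE_2}\le C\omega^{1/2}N_{j+1}+CL_{j+1}.
\]

Let $\gamma>0$. The term with $\beta_5$ is treated like the one with $\beta_3$, and
\[
\|\chi_jg_2\|_{\FF_3}\le Cr\|\chi_jg_2\|_{\FF_2}\le C\omega(N_{j+1}+L_{j+1}).
\]
The two estimates in \eqref{MR1} therefore give
\begin{align*}
\|v_j\|_{\EE_1}&\le C\omega^{1/2}N_{j+1}+CL_{j+1},\\
\|\rho_j\|_{\EE_2}&\le C\omega N_j+C\|v_{j+1}\|_{\EE_1}+CL_{j+1}.
\end{align*}

\noindent(iv) \emph{Absorption.}
In both cases we have shown $N_j\le C\omega^{1/2}N_{j+2}+CL_{j+2}$. By Young's inequality,
\[
N_j\le C_0\omega^{1/2}N_{j+4}+C(\omega)b^{8j}A.
\]
Fix $\omega$ with $C_0\omega^{1/2}\le b^{-32}/2$. Since $(v,\rho)$ is of class $\EE_1\times\EE_2$ near $\bar Q$, we know that $N_j=O(16^j)$ as $j\to\infty$. Iteration therefore yields $N_1\le CA$, which is \eqref{locest}.

If $\gamma\equiv0$, then $|\partial_t\rho|\le Cm_1$ on $Q_{1/2}\cap\{y=0\}$. By \eqref{m}, the mean value of $|\partial_t\rho|$ over this set is at most $C/r$. This proves \eqref{Vest}.
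\end{proof}

\begin{corollary}\label{cor}
Suppose that the hypotheses of Proposition \ref{local} hold, with fixed $K$ and $r$, for all $t_0\in[t_1,t_*)$ and all $x_0\in\Gamma(t_0)$. Then {\rm(R)} holds.
\end{corollary}
\begin{proof}
By \eqref{locest} and \eqref{emb}, at time $t_0$ the functions $v$, $\rho$ and $\partial_t\rho$ are bounded in $W_p^{2-2/p}$, $W_p^{4-3/p}$ and $W_p^{2-6/p}$, respectively, in a neighborhood of $x_0$ of fixed size. If $\gamma\equiv0$, this also bounds $\jump{d\partial_\nu u}=l(u)\partial_t\rho/W$ in $W_p^{2-6/p}$. Away from the interface we use ${\sf H}(K,r,t_0)$ and \eqref{interior}.
\end{proof}

\subsection{Bounded velocity}
The next proof combines the interior Harnack inequality with a barrier that crosses the interface. This is a familiar device in two-phase problems, see for instance \cite{DFS14}.

\begin{proposition}\label{holder}
If $V$ is bounded, there are $\alpha,C>0$ such that ${\rm osc}_{P_r(t_0,x_0)}u\le Cr^\alpha$ for all small $r$, uniformly in $t_0\in[t_1,t_*)$ and $x_0\in\Gamma(t_0)$.
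\end{proposition}
\begin{proof}
The Stefan law gives $|\jump{d\partial_\nu u}|\le C_1$. Let $u_-$ and $u_-+\omega$ be the infimum and the supremum of $u$ on $P_{2r}=P_{2r}(t_0,x_0)$, and let $\nu_0=\nu(t_0,x_0)$. We assume $u(t_0-2r^2,x_0+r\nu_0)\ge u_-+\omega/2$. In the other case the same argument applies to $-u$.

Choose $k\ge1$ with $kd_2\ge2d_1$ on $[1/M,M]$. Define $q:[-1,1]\to[0,1]$ by
\[
q(s)=e^{-k}(e^s-e^{-1})\ \text{ for }s\le0,\qquad q(s)=e^{-k}(e^{ks}-e^{-1})\ \text{ for }s\ge0.
\]
For small $\delta,\mu>0$ consider, on the set $U=\bar P_r\cap\{|\sd|\le\delta r\}$, the function
\[
\underline u=u_-+\mu\omega\Big(q\Big(\frac{\sd}{\delta r}\Big)-\frac{|x-x_0|^2+t_0-t}{r^2}\Big).
\]
Since $\partial_t\sd$ and $\Delta\sd$ are bounded, we have, off and on the interface respectively,
\begin{align*}
\kappa(u)\partial_t\underline u-d(u)\Delta\underline u-d'(u)|\nabla\underline u|^2&\le\frac{\mu\omega}{(\delta r)^2}(C\delta+C\mu-c),\\
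\jump{d(u)\partial_\nu\underline u}&\ge\frac{\mu\omega}{r}\Big(\frac c\delta-C\Big).
\end{align*}
Fix $\delta$ so that, for all small $\mu$, the first bracket is negative and the second is at least $1$.

On $P_{2r}$ we have $\sd=(x-x_0)\cdot\nu_0+O(r^2)$. So for small $r$ the cylinder $P_{2r}\cap\{(x-x_0)\cdot\nu_0>\delta r/4\}$ lies in phase $2$. The Harnack inequality for $\epsilon_2(u)-\epsilon_2(u_-)$ in this cylinder gives $u\ge u_-+c\omega$ on $U\cap\{\sd=\delta r\}$. We fix $\mu\le c$. Then $\underline u\le u$ at all points of $U$ where $|\sd|=\delta r$, $|x-x_0|=r$ or $t=t_0-r^2$.

Suppose $\mu\omega>C_1r$. By the first inequality above, $u-\underline u$ cannot attain a negative minimum over $U$ off the interface. At a negative minimum on the interface we would have $\jump{d\partial_\nu u}\ge\jump{d\partial_\nu\underline u}>C_1$, which is impossible. So $u\ge\underline u$ in $U$. As $q(0)>0$, this gives $u\ge u_-+c\omega$ in $P_{\vartheta r}$ for some fixed $\vartheta>0$. In every case, therefore,
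\[
{\rm osc}_{P_{\vartheta r}}u\le(1-c)\,{\rm osc}_{P_{2r}}u+Cr,
\]
and the assertion follows by iteration.
\end{proof}

\subsection{Below the hypercooling threshold}
We call $\cH$ \emph{equicontinuous} if the functions $\cH(t):\Gamma(t)\to\R$, $0\le t<t_*$, have a common modulus of continuity. This is the case if $\Gamma(t)$ stays in a compact set of $C^2$-hypersurfaces.

\begin{proposition}\label{hyper}
{\rm($\gamma\equiv0$).} If $\cH$ is equicontinuous and $S_*<1$, then {\rm(R)} holds.
\end{proposition}
\begin{proof}
We shall choose first $K$ large and then $\tau$ small, with $3\tau^2\le t_1$. In this proof $C$ is independent of $K$, while $C_K$ may depend on it. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\tau\to0$ for fixed $K$, uniformly in all other variables. In steps (i) and (ii) we assume that ${\sf H}(K,\tau,T)$ holds for some $T\in[t_1,t_*)$.
\medskip

\noindent(i) \emph{The temperature on the interface.}
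Let $t,t_0\in[0,T]$ with $|t-t_0|\le\tau^2$, and let $x_0\in\Gamma(t_0)$. We claim that
\begin{equation}\label{onGamma}
u(t,x)=u(t_0,x_0)+o(1)\qquad\text{for }x\in\Gamma(t),\ |x-x_0|\le3\tau^{1/2}.
\end{equation}
Use \eqref{graph} with $\lambda=K\tau$. Since $(n-1)\cH={\rm div}(\nabla\rho/W)$, the mean value of $\cH(t)-\cH(t_0)$ over the disc $|x'|<\tau^{1/4}$ is bounded by $CK^{1/2}\tau^{1/4}$. By equicontinuity, each of the two functions has oscillation $o(1)$ on this disc. Hence $h(u)=-\sigma\cH$ has oscillation $o(1)$ on the part of the interface lying over the disc between the times $t_0$ and $t$. This set is connected, so the values of $u$ on it form an interval, on which $|h'|\ge M^{-2}$ by (T). This proves \eqref{onGamma}.
\medskip

\noindent(ii) \emph{The temperature near the interface.}
Let $\tau^2\le t\le T$ and $\bar x\in\Gamma(t)$. By \eqref{onGamma} there is a level $k=\epsilon_i(u(t,\bar x))+o(1)$ that exceeds $\epsilon_i(u)$ on the interface in $\bar P_\tau(t,\bar x)$. Put $w=(\epsilon_i(u)-k)_+$ in phase $i$ and $w=0$ in the other phase. Then $w$ vanishes near the interface, so it is a bounded subsolution of $\partial_tw={\rm div}(a\nabla w)$ in $P_\tau(t,\bar x)$.

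By (B) and ${\sf H}(K,\tau,T)$, for each $r\le\tau$ the function $w$ vanishes on one of the two cylinders $P_{r/4K}(t,\bar x\pm r\nu/2)$. The weak Harnack inequality for $\sup_{P_r}w-w$ thus gives
\[
\sup_{P_{r/8K}(t,\bar x)}w\le(1-1/C_K)\sup_{P_r(t,\bar x)}w.
\]
We iterate this and argue in the same way from below. For some $\alpha=\alpha(K)>0$ we get
\[
|u(t,x)-u(t,\bar x)|\le o(1)+C_K(|x-\bar x|/\tau)^\alpha,\qquad|x-\bar x|<\tau.
\]
Together with \eqref{onGamma} this shows $|v|\le o(1)+C_K(r/\tau)^\alpha$ in $Q$. Hence there is $\vartheta=\vartheta(K)\in(0,1)$ such that, for small $\tau$,
\begin{equation}\label{applies}
\text{Proposition \ref{local} applies for all }r\le\vartheta\tau,\ t_0\in[2\tau^2,T],\ x_0\in\Gamma(t_0).
\end{equation}
By Corollary \ref{cor}, it remains to find $K$ and $\tau$ such that ${\sf H}(K,\tau,T)$ holds for all $T<t_*$.
\medskip

\noindent(iii) \emph{The first failure of the H\"older bound.}
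Since $V$ is bounded on $[0,t_1]$, ${\sf H}(K,\tau,t_1)$ holds for small $\tau$. Suppose that there is a largest $T\in[t_1,t_*)$ for which ${\sf H}(K,\tau,T)$ holds. As $V$ is bounded on a slightly larger interval, pairs of times in that interval which violate the bound cannot be arbitrarily close to each other. By compactness there is $r\in(0,\tau]$ with
\[
d_H(\Gamma(T),\Gamma(t'))=Kr=:\lambda,\qquad t'=T-r^2.
\]
So for a suitable $x_0\in\Gamma(t')$, the height function in the coordinates at $(t',x_0)$ satisfies $|\rho(T,0)|\ge\lambda$. We assume $\rho(T,0)\ge\lambda$. In the other case one interchanges the phases and replaces $e$ by $-1-e$ below.

Let $\ell=r^{1/2}$, and note that $\lambda\le\ell$ for small $\tau$. For $|x'|\le2\ell$ and large $K$, \eqref{graph} gives
\[
|\rho(t',x')|\le C\lambda/K<\lambda/8,\qquad\rho(T,x')\ge\lambda(1-CK^{-1/2})>\lambda/2.
\]
Consider the box $Z=\{|x'|<\ell,\ \lambda/4<x_n<\lambda/2\}$. It lies in $\Omega_1(T)$, while $\bar B_{\lambda/8}(x)\subset\Omega_2(t')$ for every $x\in Z$. We define $e$ and $z$ by \eqref{ez} with $\theta=u(t',x_0)$. By \eqref{S} and \eqref{onGamma},
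\begin{equation}\label{before}
e(t')\le S_*-1+o(1)\quad\text{in }Z.
\end{equation}

Next fix $x\in Z$ and consider the set of all $(t,\xi)$ with $t'\le t\le T$ and $\xi\in B_{\lambda/8}(x)\cap\Omega_1(t)$. It is empty at time $t'$. On its parabolic boundary, either $|\xi-x|=\lambda/8$, or $\xi\in\Gamma(t)$ and then $z=o(1)$. The maximum principle for $\partial_tz=a\Delta z$ yields
\[
|z(t,\xi)|\le o(1)+C\lambda^{-2}\big(|\xi-x|^2+2n(\sup a)(t-t')\big).
\]
In phase $1$ we have $|e|\le C|z|$. Evaluating at $(T,x)$, we find
\begin{equation}\label{after}
|e(T)|\le o(1)+CK^{-2}\quad\text{in }Z.
\end{equation}

\noindent(iv) \emph{The energy balance.}
The part of the interface in $(t',T]\times Z$ can be covered by $C_K$ sets of the type appearing in \eqref{Vest}, with $\vartheta r$ in place of $r$. So \eqref{applies} gives
\[
\int_{t'}^T\int_{\Gamma(t)\cap Z}|V|\,ds\,dt\le C_Kr\ell^{n-1}.
\]
Choose $0\le\phi\in C_c^2(Z)$ with $\int\phi\,dx=1$ and $|\nabla^k\phi|\le C\lambda^{-1-k}\ell^{1-n}$ for $k\le2$, and integrate \eqref{enthalpy} over $(t',T)$. The first two terms on the right contribute at most $Cr^2/\lambda^2=CK^{-2}$. In the third we have $h(u)-h(\theta)=o(1)$ by \eqref{onGamma}, so it contributes $o(1)C_Kr/\lambda=o(1)$. Comparing with \eqref{before} and \eqref{after}, we arrive at
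\[
1-S_*\le CK^{-2}+o(1).
\]
This is false if $K$ is chosen large and then $\tau$ small.
\end{proof}

\subsection{Bounds for the temperature}
For $\gamma>0$ we consider the following condition on the material.
\begin{itemize}
\item[(G)] The functions $\kappa_i,d_i,\gamma$ take values in a compact subset of $(0,\infty)$. On $[1,\infty)$, either $\jump{\epsilon(u)}$ is bounded or $h(u)/u$ is unbounded.
\end{itemize}
Note that $(h/u)'=-\jump{\epsilon}/u^2$. If the heat capacities are equal, then $\jump{\epsilon}$ is constant. If they are constant and different, then $h(u)/u\sim-\jump{\kappa}\ln u$. So the second requirement holds for both families of free energies in \cite[Examples 4.1, 4.2]{PSZ13}.

\begin{proposition}\label{temp}
{\rm($\gamma>0$).} If {\rm(G)} holds, then {\rm(B)} implies {\rm(T)}.
\end{proposition}
\begin{proof}
We use the iteration of Moser and Alikakos \cite{Al79}. Let $w^+=(u-1)_+$ and $w^-=(-\ln u)_+$. By (G),
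\[
\epsilon_i(u)\ge cw^+-C,\qquad\eta_i(u)\le C+Cw^+-cw^-.
\]
Conservation of energy and growth of entropy thus bound $w^+$ and $w^-$ in $L_1(\Omega)$, uniformly in time.
\medskip

\noindent(i) \emph{The iteration.}
Let $w$ be one of these two functions. Suppose that for each $q\ge2$ there is a function $Y_q(t)$, comparable to $\int_\Omega w^q\,dx$, such that
\begin{equation}\label{moser}
Y_q'+c\int_\Omega|\nabla w^{q/2}|^2\,dx\le Cq\int_\Gamma(1+w^q)\,ds,
\end{equation}
with all constants independent of $q$. We apply \eqref{trace} to $w^q$, and then the inequality $|g|_{L_2}^2\le\delta|\nabla g|_{L_2}^2+C\delta^{-n/2}|g|_{L_1}^2$ to $g=w^{q/2}$ with $\delta=cq^{-2}$. This gives
\[
Y_q'+Y_q\le Cq^{n+2}\big(1+|w|_{L_{q/2}}^q\big).
\]
So the numbers $a_q=\max\{1,|w(0)|_{L_\infty},\sup_t|w(t)|_{L_q}\}$ satisfy $a_q\le(Cq^{n+2})^{1/q}a_{q/2}$. Taking $q=2^k$ and letting $k\to\infty$, we see that $w$ is bounded.
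\medskip

\noindent(ii) \emph{The lower bound.}
Let $w=w^-$. Use \eqref{balance} with $\phi=1$, $f=-qw^{q-1}/u$ and $G_i(1)=0$, and let $Y_q=\int_\Omega G(u)\,dx$. Then $G_i$ is comparable to $w^q$, and $df'|\nabla u|^2\ge c|\nabla w^{q/2}|^2$. Since $h''=-\jump{\kappa}/u$, we have $|h'(u)|\le C(1+|\ln u|)$. Therefore $h(u)$, $V$ and $l(u)^2/u$ are bounded where $u\le1$. Hence $|\jump{G}V|\le Cw^q$ and
\[
-f\jump{d\partial_\nu u}=|f|(lV-\gamma V^2)\le|f|\,l^2/4\gamma\le Cqw^{q-1}.
\]
This proves \eqref{moser}.
\medskip

\noindent(iii) \emph{The upper bound.}
Suppose first that $\jump{\epsilon}$ is bounded on $[1,\infty)$. Then so is $h(u)/u$, and with $w=w^+$ we have $|V|\le C(1+w)$. Take $f=qw^{q-1}$ and $G_i(1)=0$. Again $G_i$ is comparable to $w^q$, and an integration by parts in $\jump{G}=\int_1^uf\jump{\epsilon}'$ shows $|\jump{G}|\le Cf$. By \eqref{comp}, the integrand on $\Gamma$ in \eqref{balance} is bounded by $Cf|V|\le Cq(1+w^q)$. So \eqref{moser} holds.

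Suppose now that $h(u)/u$ is unbounded above on $[1,\infty)$, and let $\Lambda=\sigma/r_0\ge\sigma|\cH|$. There is $k>\max u_0$ with $h(k)>\Lambda$ at which $(h(u)+\Lambda)/u$ has a positive derivative, that is, $\jump{\epsilon(k)}<-\Lambda$. If $u$ reached the level $k$ for a first time, it would do so at a point of $\Gamma(t)$, where $\jump{d\partial_\nu u}\le0$. But \eqref{comp} gives $\jump{d\partial_\nu u}>0$ at that point. Hence $u<k$. If $h(u)/u$ is unbounded below, we reverse the signs of $h$ and $\jump{\epsilon}$ in this argument.
\end{proof}

\section{Convergence to Equilibria}
\begin{theorem}\label{conv}
Every solution satisfying {\rm(B)}, {\rm(T)} and {\rm(R)} is convergent, and $\int_0^\infty\sqrt{D(t)}\,dt<\infty$.
\end{theorem}
The following lemma takes the place of a \L ojasiewicz inequality. It is related to the fact that the square roots of the gaps between the critical values of a $C^2$-function of one variable are summable \cite{BN96}.

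\begin{lemma}\label{KL}
Let $I$ be a compact interval and $F\in C^2(I)$. Then the function
\[
k(y)=\sup_{s\in I}\big(F'(s)^2+|F(s)-y|\big)^{-1/2}
\]
is locally integrable on $\R$.
\end{lemma}
\begin{proof}
For $\delta>0$ let $k_\delta(s,y)=(\delta+F'(s)^2+|F(s)-y|)^{-1/2}$. Then
\[
|\partial_sk_\delta|\le\big(|F''|_\infty+\tfrac12\big)|F'(s)|\,k_\delta^3,\qquad\int_\R k_\delta^3\,dy=4\big(\delta+F'(s)^2\big)^{-1/2}.
\]
Fix $s_0\in I$. For a bounded interval $Y$ it follows that
\[
\int_Y\sup_{s\in I}k_\delta(s,y)\,dy\le\int_Y|F(s_0)-y|^{-1/2}\,dy+(4|F''|_\infty+2)|I|.
\]
Now let $\delta\to0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By \cite[Theorem 5.3]{PSZ13} and its proof, $t_*=\infty$, the orbit is relatively compact in $\cSM_\gamma$, and its limit set consists of equilibria. We have to show that the limit set is a single point. Note that $D$ is bounded by (R).
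\medskip

\noindent(i) \emph{Distance to the equilibria.}
Let $\bar u(t)$ be the mean value of $u(t)$ over $\Omega$. By \eqref{D}, Poincar\'e's inequality, \eqref{trace} and the Gibbs--Thomson law,
\begin{equation}\label{poincare}
|u-\bar u|_{L_2(\Omega)}+|h(\bar u)+\sigma\cH|_{L_2(\Gamma)}\le C\sqrt D.
\end{equation}
For $t\ge t_2$, with $t_2$ large, the solution is close to its limit set. So $\bar u(t)$ stays in a compact interval $I$ on which $h>0$, and each of the $m$ components of $\Gamma(t)$ is $C^2$-close to a sphere of radius $R=\sigma/h(\bar u)$.

Write such a component as a radial graph $R+\varrho$ over the unit sphere $\mathbb S$, centered at the barycenter of the region it encloses. Then $|\varrho|_{C^2}$ is small, the projection of $\varrho$ onto the spherical harmonics of degree one is $O(|\varrho|_{L_2}^2)$, and
\[
\Big|\cH+\frac1R-\frac1{R^2}\Big(\varrho+\frac{\Delta_{\mathbb S}\varrho}{n-1}\Big)\Big|_{L_2}\le C|\varrho|_{C^2}|\varrho|_{H^2_2}.
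\]
The kernel of $1+\Delta_{\mathbb S}/(n-1)$ consists precisely of the harmonics of degree one. Hence \eqref{poincare} gives $|\varrho|_{H^2_2}\le C\sqrt D$.
\medskip

\noindent(ii) \emph{Reduction to one variable.}
Up to errors of size $O(D)$, the component has area $|\mathbb S|R^{n-1}+(n-1)R^{n-2}\int_{\mathbb S}\varrho$ and encloses the volume $|\mathbb S|R^n/n+R^{n-1}\int_{\mathbb S}\varrho$. Moreover, $\epsilon_i(u)-\bar u\eta_i(u)=\psi_i(\bar u)+O(|u-\bar u|^2)$. Therefore
\[
{\sf E}-\bar u\Phi=|\Omega|\psi_2(\bar u)-h(\bar u)|\Omega_1|+\sigma_0|\Gamma|+O(D)=\Psi(\bar u)+O(D),
\]
where the terms linear in $\varrho$ have cancelled because $h(\bar u)R=\sigma$, and
\[
\Psi(s)=|\Omega|\psi_2(s)+\frac{m|\mathbb S|\sigma^n}{n(n-1)}\,h(s)^{1-n}.
\]
In the same way,
\[
\Phi=|\Omega|\eta_2(\bar u)+h'(\bar u)|\Omega_1|+O(\sqrt D)=-\Psi'(\bar u)+O(\sqrt D).
\]
Since ${\sf E}$ is constant, $F(s)=({\sf E}-\Psi(s))/s$ is a fixed function in $C^2(I)$, and $sF'=-\Psi'-F$. The two expansions show that
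\begin{equation}\label{reduced}
F'(\bar u)^2+|F(\bar u)-\Phi|\le CD,\qquad t\ge t_2.
\end{equation}

\noindent(iii) \emph{Finite length.}
Let $k$ be as in Lemma \ref{KL}. Where $D>0$, \eqref{reduced} gives $D^{-1/2}\le Ck(\Phi)$, and so $\sqrt D\le Ck(\Phi)\,d\Phi/dt$. As $\Phi$ is nondecreasing and bounded,
\[
\int_{t_2}^\infty\sqrt D\,dt\le C\int_{\Phi(t_2)}^{\Phi(\infty)}k(y)\,dy<\infty.
\]

\noindent(iv) \emph{Uniqueness of the limit.}
For $\phi\in C^1(\bar\Omega)$, identity \eqref{balance} with $f=1/u$ and $G=\eta$ yields
\[
\Big|\frac d{dt}\int_\Omega\eta(u)\phi\,dx\Big|\le C(\phi)(\sqrt D+D).
\]
So $\eta(u(t))$ converges in the sense of distributions, and all equilibria in the limit set have the same entropy density. Near $\partial\Omega$ this density equals $\eta_2(u_*)$, which determines $u_*$ because $\eta_2$ is strictly increasing. If $\gamma\equiv0$, then $\eta_1(u_*)\ne\eta_2(u_*)$ by (T), so the density also determines $\Omega_1$. If $\gamma>0$, the same conclusion follows from
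\[
\Big|\frac d{dt}\int_{\Omega_1(t)}\phi\,dx\Big|=\Big|\int_\Gamma V\phi\,ds\Big|\le C(\phi)\sqrt D.\qedhere
\]
\end{proof}

\section{Global Existence and Singularities}
We can now prove the main results. Recall that a solution is called convergent if it exists globally and converges in $\cSM_\gamma$ to an equilibrium. By the converse part of \cite[Theorem 5.3]{PSZ13}, every convergent solution satisfies (B), (T) and (R).

\begin{theorem}\label{main1}
{\rm($\gamma>0$).} A solution of \eqref{stefan} is convergent if and only if it satisfies {\rm(B)} and {\rm(T)}. If the material satisfies {\rm(G)}, in particular if $\kappa_i$, $d_i$ and $\gamma$ are constant, then a solution is convergent if and only if it satisfies the ball condition {\rm(B)}.
\end{theorem}
\begin{proof}
Assume (B) and (T). The Gibbs--Thomson law bounds $V$. So for small $r$, ${\sf H}(1,r,T)$ holds for all $T<t_*$, and Proposition \ref{holder} gives $|v|\le Cr^\alpha\le\omega$ in $Q$ for all $t_0\ge t_1$ and $x_0\in\Gamma(t_0)$. Corollary \ref{cor} yields (R), and Theorem \ref{conv} applies. The second assertion follows from Proposition \ref{temp}.
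\end{proof}

\begin{theorem}\label{main0}
{\rm($\gamma\equiv0$).} For a solution of \eqref{stefan} satisfying {\rm(B)} and {\rm(T)}, the following statements are equivalent.
\begin{itemize}
\item[(a)] The solution is convergent.
\item[(b)] The normal velocity $V$ is bounded on $[0,t_*)$.
\item[(c)] The functions $u(t)$, $0\le t<t_*$, are equicontinuous on $\bar\Omega$.
\item[(d)] The mean curvature $\cH$ is equicontinuous and $S_*<1$.
\end{itemize}
If they hold, then $S_*=0$.
\end{theorem}
\begin{proof}
Statement (a) implies (R) and hence a bound for $\nabla u$, which gives (b) and (c). Each of (b) and (c) implies that $u(t,x)-u(t,x_0)\to0$ as $x\to x_0$, uniformly in $t$ and in $x_0\in\Gamma(t)$. For (b) this is Proposition \ref{holder}. It follows that $S_*=0$ and that $\cH=-h(u)/\sigma$ is equicontinuous. Finally, (d) implies (a) by Proposition \ref{hyper} and Theorem \ref{conv}.
\end{proof}

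We now show that these statements can fail whenever the outer phase can be hypercooled.

\begin{theorem}\label{blowup}
{\rm($\gamma\equiv0$).} Let $\theta,\theta'>0$ satisfy
\[
h(\theta)>0,\qquad l(\theta)\ne0,\qquad S_0:=\frac{\epsilon_2(\theta')-\epsilon_2(\theta)}{l(\theta)}>1,
\]
and let $\Omega$ be a ball about the origin of radius greater than $R_0=\sigma/h(\theta)$. Then for every small $\delta>0$ there is a radial solution, with $u_0$ taking values between $\theta$ and $\theta'$, such that
\begin{itemize}
\item[(i)] $\Gamma(t)$ is a sphere whose radius $R(t)\in[R_0,R_0+\delta)$ is increasing, and {\rm(B)} and {\rm(T)} hold;
\item[(ii)] $t_*<\infty$, $V$ is unbounded, and $1\le S_*\le S_0+C\delta$.
\end{itemize}
\end{theorem}
\begin{proof}
We assume $l(\theta)>0$, so that $\theta'>\theta$. If $l(\theta)<0$, all inequalities between temperatures are reversed and the argument is otherwise the same. Constants are independent of $\delta$.

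Let $\Gamma_0=\{|x|=R_0\}$. Let $u_0$ be continuous and radial, equal to $\theta$ for $|x|\le R_0$ and to $\theta'$ for $|x|\ge R_0+\delta^2$. On $|x|\ge R_0$ we take it smooth and monotone, with positive radial derivative at $R_0$. Then $(u_0,\Gamma_0)\in\cSM_0$. By uniqueness the solution is radial, with $R\in C^1$ and $R'(0)>0$.

Let $[0,T)\subset[0,t_*)$ be the largest interval on which $R'>0$ and $R<R_0+\delta$. There the interface temperature $u_\Gamma$ solves $h(u_\Gamma)=\sigma/R$, so it decreases and stays within $C\delta$ of $\theta$. The maximum principle gives
\begin{equation}\label{mp}
u_\Gamma(t)\le u(t)\le\theta\ \text{ in }\Omega_1(t),\qquad u_\Gamma(t)\le u(t)\le\theta'\ \text{ in }\Omega_2(t).
\end{equation}
With $e$ as in \eqref{ez}, we thus have $e\le0$ in $\Omega_1(t)$ and $e\le S_0-1$ in $\Omega_2(t)$. Since $V=R'>0$, identity \eqref{enthalpy} with $\phi=1$ yields
\[
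\int_\Omega e(t)\,dx\ge\int_\Omega e(0)\,dx-C\delta^2\ge(S_0-1)|\Omega_2(0)|-C\delta^2.
\]
This can be rewritten as
\begin{equation}\label{trapped}
(S_0-1)|\Omega_1(t)\setminus\Omega_1(0)|+\int_{\Omega_1(t)}|e|\,dx+\int_{\Omega_2(t)}|S_0-1-e|\,dx\le C\delta^2.
\end{equation}
In particular, $R(t)\le R_0+C\delta^2\le R_0+\delta/2$ for small $\delta$.

Suppose $T<t_*$. Then $R'(T)=0$. On the other hand, by \eqref{mp} the minimum of $u$ over $[0,T]\times\bar\Omega$ is $u_\Gamma(T)<\min u_0$. So $\partial_\nu u_1\le0$ on $\Gamma(T)$, while Hopf's lemma, applied in the variable $|x|-R(t)$, gives $\partial_\nu u_2>0$. The Stefan law then yields $R'(T)>0$, a contradiction. Hence $T=t_*$, which proves (i).

By \eqref{trapped}, $u(t)$ stays within $L_1$-distance $C\delta^2$ of the function that equals $\theta$ in $\Omega_1(0)$ and $\theta'$ in $\Omega_2(0)$. Poincar\'e's inequality therefore gives $D(t)\ge c>0$. As $\Phi$ is bounded by \eqref{mp}, we conclude that $t_*<\infty$. By Theorem \ref{main0}, $V$ is unbounded and $S_*\ge1$. The upper bound for $S_*$ follows from \eqref{mp}.
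\end{proof}

\begin{example}\label{ex0}
{\rm($\gamma\equiv0$).} Let $\psi_1=-u\ln u$, $\psi_2=\psi_1+u-1$ and $d_i=1$. Then $\kappa_i=1$, $h(u)=u-1$ and $l(u)=u$. For any $S_0>1$, Theorem \ref{blowup} applies with $\theta=2$ and $\theta'=2+2S_0$. Thus the number $1$ in Theorem \ref{main0}(d) cannot be replaced by a larger one.

For these solutions $l(u)=u\ge1$ in all of $\bar\Omega$, and $\Gamma(t)$ converges smoothly to a sphere inside $\Omega$ as $t\to t_*<\infty$. They satisfy hypotheses (iii), (iv) and (v) of \cite[Theorem 5.3]{PSZ13} and violate hypothesis (i). This disproves the conjecture for $\gamma\equiv0$.
\end{example}

\begin{example}\label{ex1}
{\rm($\gamma>0$).} Condition (G) cannot be omitted from the second part of Theorem \ref{main1}. Let $\psi_1=-1/(2u)$ and $\psi_2=\psi_1+1-u$. Up to normalization, these are the free energies of Luckhaus discussed in \cite[Section 1d)]{PSZ13}. They give $\epsilon_1=-1/u$, $\epsilon_2=1-1/u$ and $h=1-u$.

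Let $\sigma=\gamma=d_i=1$, let $\Omega$ be the unit ball, and consider a radial solution with $R(0)=1/2$. Condition \eqref{comp} only prescribes the jump of the radial derivative of $u_0$, so $\min u_0$ may be taken as large as we wish. The interface conditions read
\[
R'=1-u-1/R\le-1,\qquad\jump{\partial_\nu u}=(1/R-1)R'<0.
\]
The second one excludes a minimum of $u(t)$ on $\Gamma(t)$, and so $u\ge\min u_0$.

The function $g(R)=|\mathbb S|\big(R^{n-1}/(n-1)-R^n/n\big)$ is increasing on $[0,1]$, and ${\sf E}=|\Omega|+g(R)-\int_\Omega u^{-1}dx$. For large $\min u_0$, conservation of energy gives
\[
g(R(t))\ge g(1/2)-\int_\Omega u_0^{-1}\,dx\ge g(1/4).
\]
Hence $1/4\le R(t)\le1/2$ and (B) holds, but $R'\le-1$ forces $t_*\le1/4$. By Theorem \ref{main1}, the temperature on the interface is unbounded.
\end{example}

\begin{thebibliography}{99}
\bibitem{Luc90} S.~Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs-Thomson law for the melting temperature. \emph{European J. Appl. Math.} \textbf{1} (1990), 101--111.
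\end{thebibliography}

\end{document}
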